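# Concordance classes of twisted 1|1-dimensional Euclidean field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak X$ be a compact orbifold carrying a gerbe with connection of class $\alpha\in H^3(\mathfrak X;\mathbb Z)$, torsion or not. We study twisted $1|1$-dimensional Euclidean field theories over $\mathfrak X$ whose state spaces form a sheaf of modules. We prove that their concordance classes form a group isomorphic to $K^\alpha(\mathfrak X)$, and that dimensional reduction induces the Chern character. This proves, for this model of field theories, a conjecture of Stoffel whose untwisted case is due to Stolz and Teichner.

## 1. Introduction

Stoffel [S, Theorem 1.3] associates a twist $T$ to a gerbe with connection on an orbifold, and a $T$-twisted field theory $E_{\mathfrak V}$ to a twisted vector bundle $\mathfrak V$ with connection. He shows that the dimensional reduction of $E_{\mathfrak V}$ is the Chern form of $\mathfrak V$. His theorem assigns no K-theory class to a general field theory; that arrow of his diagram is dotted. If $\mathfrak X$ is connected and $\alpha$ has infinite order, it produces only the zero theory. He conjectures [S, (1.1)] that
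$$1|1\text{-EFT}^T(\mathfrak X)/\text{concordance}\;\cong\;K^\alpha(\mathfrak X),$$
and notes that this is open even for a manifold with trivial twist.

The best related results known to us are the following.

- Hohnhold–Stolz–Teichner [HST], Cheung [C] and Ulrickson [U] show that spaces of field theories *over a point* represent K-theory. No paths in a target and no gerbes occur. Ulrickson uses non-projective modules, in which states disappear as their energy tends to infinity.
- Berwick-Evans [BE] constructs a KO-valued index for real, reflection-positive theories over a manifold that admit smooth energy cutoffs. He proves surjectivity for theories defined only on nearly constant superpaths. He does not expect a bijection on concordance classes in his framework, since the rank of a bundle is a concordance invariant.

As a way around this obstruction, [BE] suggests sheaves of state spaces, following [ST, Remark 3.16]; see also [LS, §2.4]. We carry this out. Section 2 defines the groupoid $\mathrm{EFT}^T(\mathfrak X)$.

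**Theorem.** *Let $\mathfrak X$ be a compact orbifold with any gerbe with connection, of class $\alpha$.*

1. *There is an additive index map inducing a bijection*
$$\operatorname{ind}\colon \mathrm{EFT}^T(\mathfrak X)/\text{concordance}\longrightarrow K^\alpha(\mathfrak X).$$
2. *For every twisted vector bundle with connection, $\operatorname{ind}E_{\mathfrak V}=[\mathfrak V]$.*
3. *For every $E\in\mathrm{EFT}^T(\mathfrak X)$, the dimensional reduction satisfies*
$$[\operatorname{red}E]=\operatorname{ch}(\operatorname{ind}E)\in H^{\rm ev}_{\rm deloc}(\mathfrak X,\alpha).$$

As in [S], ch is the Chern–Weil character; its formula is recalled in Section 7. For example, take $\mathfrak X=S^3\times S^1$ and let $\alpha$ be $n\geq2$ times the generator of $H^3(S^3;\mathbb Z)$. There are no nonzero twisted vector bundles, but there are exactly $n$ concordance classes of theories. To our knowledge, part 1 is new even for manifolds with trivial twist.

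**Scope.** The conjecture depends on a choice of model, and ours involves three choices.

- The target consists of separated sheaves of modules, with the uncompleted tensor product.
- Theories are defined by their values on generating bordisms, subject to the gluing relations, as in [U]. Parameter spaces may have corners.
- The state space of a superpoint depends on its collar only through a jet of fixed, arbitrary finite order. Stoffel's theories have order zero.

We do not treat completed tensor products or state spaces depending on the whole germ of the collar. Our theories are defined on all superpaths. We assume no positivity, self-adjointness or cutoff property, and the evolution need not come from a superconnection.

The main step is Proposition 4.1: for a gapped theory, the renormalization group flow extends smoothly to infinite scale and gives a concordance to zero. The link between this flow and vanishing of the index appears in [BE, Theorem 1.1], and the simplest family of this kind appears in [U]. The difficulty here is that the scale varies along each superpath and may become infinite on part of it.

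## 2. Field theories

### 2.1 Modules

Supermanifolds are real, and $\mathcal O_S$ is the sheaf of complex-valued smooth functions. Inequalities refer to reduced values.

Let $F$ be a sheaf of $\mathbb Z/2$-graded $\mathcal O_S$-modules. The *Taylor expansion* of a section at a point $s$ is its image in the quotients $F_s/\mathfrak m_s^nF_s$, $n\ge1$. A local section is *null* if all its Taylor expansions vanish. We call $F$ *separated* if its null sections are zero.

Dividing by the null sections makes any module separated and does not change its Taylor quotients. All our modules are separated, and $f^*$ and $\otimes$ denote the algebraic operations followed by this quotient. In particular, identities can be checked on Taylor expansions.

Partitions of unity give the following fact.

**(Fin)** Near any compact set, a section of $f^*F$ is a finite linear combination of pulled-back global sections, and a section of $F\otimes G$ is a finite sum of products of global sections.

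Sections of $\mathrm{pr}^*F$ on $S\times[0,1]$ can therefore be differentiated and integrated termwise in the second variable. This is well defined because these operations commute with Taylor expansion along $S$.

### 2.2 Theories over a manifold

We use the conventions of [S]. The group $\mathbb R^{1|1}$ has product $(t,\theta)(t',\theta')=(t+t'+\theta\theta',\theta+\theta')$ and left-invariant vector field $D=\partial_\theta-\theta\partial_t$. We write $t$ for $(t,0)$.

Fix $k\geq0$. For a manifold $M$, let $JM$ be the supermanifold of $k$-jets of superpaths $\gamma$. Its coordinates are $D^i\gamma^\mu$, $0\le i\le k$, and they transform by the chain rule for an odd derivation. For $k=0,1$ it is $M$ and $\Pi TM$. Constant paths embed $M$ in $JM$.

A *superinterval* over $S$ consists of points $a\leq b$ in $\mathbb R^{1|1}(S)$ and the germ of a map $\gamma$ to $M$ from a neighbourhood of $[a,b]\subset S\times\mathbb R^{1|1}$. Write $j\gamma$ for its prolongation to $JM$. For a module $V$ on $JM$, put $V_z=(j\gamma\circ z)^*V$.

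**Definition 2.1.** A *theory* $E$ over $M$ consists of:

- modules $V,W$ on $JM$ and an even pairing $\langle\,,\rangle\colon W\otimes V\to\mathcal O$;
- for each superinterval, even maps $V_a\to V_b$ and $W_b\to W_a$, written $v\mapsto U_\gamma(b,a)v$ and $w\mapsto wU_\gamma(b,a)$;
- when $a<b$, an even section $R_\gamma(b,a)$ of $V_b\otimes W_a$.

These satisfy:

- **(F1)** $U$ and $R$ are compatible with base change in $S$ and with left translations of $\mathbb R^{1|1}$.
- **(F2)** $U(a,a)=1$ and $U(c,b)U(b,a)=U(c,a)$ on both $V$ and $W$, and $\langle wU,v\rangle=\langle w,Uv\rangle$.
- **(F3)** Through the pairing, $R(b,a)$ induces $U(b,a)$ on both $V$ and $W$. Also $U(d,c)R(c,b)U(b,a)=R(d,a)$ for $a\le b<c\le d$.

Here $V,W$ are the values on the two oriented superpoints, and $U$ is the value on intervals. The pairing and $R$ are the values on the left and right elbows, and a circle is sent to the trace or supertrace of $R$. The flip $\theta\mapsto-\theta$ imposes no further condition, because flipping a family is the same as pulling it back along the parity automorphism of $S$.

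Theories have direct sums, tensor products and pullbacks. They also glue along open covers of $M$. To see this, subdivide a superinterval, locally on $S$, into pieces lying in members of the cover. By (F2) and (F3) the result is unchanged under refinement. Any two subdivisions can be compared locally with a third whose interior division points avoid those of both.

A finite-rank graded bundle with connection $\nabla$ and odd endomorphism $Q$ gives a theory. Here $W$ is the dual bundle and $U=R$ is the solution operator of $(\nabla_D+Q)\psi=0$ [D1]. We write $E_L$ for the theory of a line bundle $L$ with connection.

Apply (Fin) to the universal family $\{z\le z'\}$ of subintervals of a superpath. For a section $v$ of $(j\gamma)^*V$ we obtain, on any compact set, a finite expansion
$$U(z',z)v(z)=\sum_p x_p(z')f_p(z',z).\tag{1}$$
The $x_p$ are sections of $(j\gamma)^*V$ and the $f_p$ are smooth functions. The same holds for $W$.

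### 2.3 Twisted theories

Present $\mathfrak X$ by a proper étale groupoid $\mathsf s,\mathsf t\colon X_1\rightrightarrows X_0$. Present the gerbe as in [S, Appendix B]: by a line bundle $L\to X_1$ with connection, an associative connection-preserving product $L_f\otimes L_g\to L_{fg}$, and a curving $B$ with $\nabla_L^2=\mathsf t^*B-\mathsf s^*B$.

**Definition 2.2.** An object of $\mathrm{EFT}^T(\mathfrak X)$ is a theory $E$ over $X_0$ with an isomorphism
$$m\colon E_L\otimes\mathsf s^*E\to\mathsf t^*E$$
that is unital and associative for the product of $L$.

On a superinterval in $\mathfrak X$ with a skeleton, one composes the maps $U$ on the pieces with $m^{-1}$ at the junctions. This is the formula of [S, §6.1], with $U$ in place of the inverse of his parallel transport. Twisted vector bundles give exactly his theories $E_{\mathfrak V}$.

Two twisted theories are *concordant*, written $E_0\sim E_1$, if they are isomorphic to the restrictions at $u=0,1$ of a twisted theory over $\mathfrak X\times\mathbb R$, with the gerbe pulled back. Reparametrizing $u$ and gluing shows that this is an equivalence relation.

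### 2.4 The supercharge

Restrict a theory to constant paths, and write $V|_M=V^+\oplus V^-$ and $W|_M=W^+\oplus W^-$. Define $A_t=U(t,0)$, and define the odd *supercharge* $Q$ by $U((0,\theta),0)=1-\theta Q$.

By (F1) and (F2), $A_t$ is a semigroup commuting with $Q$, and
$$(1-\theta'Q)(1-\theta Q)=(1-(\theta+\theta')Q)(1+\theta\theta'\dot A_0).$$
Thus $\dot A_t=Q^2A_t$, and
$$A_1-1=Q^2\int_0^1A_t\,dt=\Big(\int_0^1A_t\,dt\Big)Q^2.\tag{2}$$
All these operators have adjoints on $W|_M$.

For $v$ in the fibre at $x\in M$, the vectors $A_tv$, $0\le t\le1$, span a finite-dimensional $Q_x^2$-invariant space, by (Fin). So $A_t=e^{tQ_x^2}$ on the fibre. As $A_1$ is then invertible and of finite rank, each fibre is finite-dimensional. Its dimension may jump.

Call $E$ *gapped* if, for every $x$, all eigenvalues of $Q_x^2$ have negative real part.

## 3. Finite-rank perturbations

For $F=F_0(t)+\theta F_1(t)$, $a=(a_0,a_1)$ and $b=(b_0,b_1)$, put
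$$\int_a^bF=b_1F_0(b_0)-a_1F_0(a_0)-(b_0-a_0)\int_0^1F_1(a_0+r(b_0-a_0))\,dr.\tag{3}$$
This equals $G(b)-G(a)$ whenever $DG=F$. It is therefore additive in the interval and translation invariant. It also makes sense for $F$ with values in a module pulled back from $S$.

**Lemma 3.1.** *Let $K$ be an odd section of $V\otimes W$. There is a theory $E^K$ with the same modules and pairing as $E$, and with supercharge $Q+K|_M$. We have $E^0=E$. The construction commutes with isomorphisms, pullbacks and $E_L\otimes-$.*

*Proof.* We use the Dyson series. Put $N_0=U$, and for $n\geq1$ define even sections of $V_b\otimes W_a$ by
$$N_n(b,a)=-\int_a^bU(b,z)K(z)N_{n-1}(z,a).$$
Splitting the integral gives, by induction,
$$N_n(c,a)=\sum_{p+q=n}N_p(c,b)N_q(b,a).\tag{4}$$

To prove convergence, work locally on $S$ and write $K(z)=\sum_i v_i(z)\otimes w_i(z)$. Expand $U(b,z)v_i(z)$ and $w_i(z)U(z,a)$ by (1). This gives
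$$N_n(b,a)=\sum_{p,q}x_p(b)\,h^{(n)}_{pq}\otimes y_q(a),$$
with finitely many sections $x_p,y_q$ independent of $n$. Each $h_{pq}^{(n)}$ is a sum of at most $C^n$ terms
$$\pm\int_a^bf(b,z_1)\int_a^{z_1}g_1(z_1,z_2)\cdots\int_a^{z_{n-1}}g_{n-1}(z_{n-1},z_n)f'(z_n,a).$$
The factors come from a fixed finite list of smooth functions: the coefficients in (1), and the functions $\langle w_i(z),U(z,z')v_j(z')\rangle$.

Expand each integral into the three terms of (3). Two consecutive terms of the first kind give zero, because the inner one contains an odd variable that the outer one sets to zero. Two terms of the second kind give zero, because $a_1^2=0$. So every surviving term contains $\nu\geq(n-3)/2$ nested ordinary integrals.

Rescale these to the standard simplex, of volume $1/\nu!$. For $n\ge3$, the $C^l$ norm of $h^{(n)}_{pq}$ on a compact set is then at most $C_l^n/\lceil(n-3)/2\rceil!$. Hence $N=\sum_{n\geq1}N_n$ defines a section of $V_b\otimes W_a$. In each Taylor quotient the series converges absolutely inside a finite-dimensional subspace, so $N$ is independent of the choices.

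Set $U^K=U+N$ and $R^K=R+N$. Axiom (F1) holds termwise, and (F2) and (F3) follow by summing (4). On a constant path, $N((0,\theta),0)=-\theta K$, which gives the supercharge. Tensoring with $E_L$ multiplies each $N_n(b,a)$ by the parallel transport of $L$. The other compatibilities are clear from the formula. ∎

If $E$ is twisted, the factors $L$ and $L^\vee$ cancel in $V\otimes W$, so we can speak of invariant sections $K$. For these, $E^K$ is twisted. Perturbing the constant concordance by $uK$ gives
$$E^K\sim E.\tag{5}$$

## 4. Gapped theories are null-concordant

**Proposition 4.1.** *For a gapped theory $E$ over $M$ there is a theory $\tilde E$ over $M\times\mathbb R$ with $\tilde E|_{u=1}\cong E$ and $\tilde E|_{u=0}=0$. The construction commutes with isomorphisms, pullbacks and $E_L\otimes-$. In particular, every gapped twisted theory is concordant to zero.*

*Proof.* **Step 1: state spaces.** For $c>0$, let $e_c(u)=e^{-c/u}$ for $u>0$ and $e_c(u)=0$ for $u\le0$. Let $\mathcal I\subset\mathcal O_{\mathbb R}$ be the ideal generated by all the $e_c$. It equals $\mathcal O$ on $u>0$. Since $e_c=e_{c/2}^2$, its Taylor quotients vanish on $u\leq0$.

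Let $\Phi\colon J(M\times\mathbb R)\to JM$ send the jet of $(\gamma,u)$ to $((uD)^i\gamma)_{i\le k}$. Put
$$\tilde V=u^*\mathcal I\otimes\Phi^*V,\qquad \tilde W=u^*\mathcal I\otimes\Phi^*W,$$
with the product pairing.

**Step 2: reparametrization.** Consider a superinterval $((\gamma,u),a,b)$, and work near a point $s_0\in S$. We may assume that $(\gamma,u)$ is defined on $\Sigma=S\times I\times\mathbb R^{0|1}$, for a bounded open interval $I$. After cutting off $u$ away from $[a,b]$, we may assume that a compact interval $I_0\subset I$ contains $[a,b]$ and the time support of $u$.

The odd vector field $D'=uD$ then generates a right action $\phi$ of $\mathbb R^{1|1}$ on $\Sigma$, given by $\phi^*=e^{-tD'^2}(1+\theta D')$. Its reduced flow is that of $u^2\partial_t$. Write $\phi_z(\zeta)=\phi(z,\zeta)$ and $\gamma_z=\gamma\circ\phi_z$. Let $\mathbf V,\mathbf W$ be the pullbacks of $V,W$ to $\Sigma$ along $\Phi\circ j(\gamma,u)$. The state spaces of $E$ along $\gamma_z$ are $\phi_z^*\mathbf V$ and $\phi_z^*\mathbf W$.

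Put
$$\mu(s)=\min_{[a(s),b(s)]}u,\qquad S^+=\{\mu>0\}.$$
Over $S^+$, the inverse of $\phi_a$ near $[a,b]$ is $\psi=(\tau,\vartheta)$, where
$$\vartheta(z)=\int_a^zu^{-1},\qquad \tau(z)=-\int_a^z\vartheta u^{-1}.\tag{6}$$
Indeed $D'\vartheta=1$, $D'\tau=-\vartheta$ and $\psi(a)=0$. Let $\ell=(\ell_0,\ell_1)=\psi(b)$. Its reduced value is $\lambda=\int u^{-2}dt$, an ordinary integral over $[a,b]$.

Over $S^+$, define
$$\tilde U(b,a)=U_{\gamma_a}(\ell,0),\qquad\tilde R(b,a)=R_{\gamma_a}(\ell,0).$$
These do not depend on the cutoff. They satisfy (F1)–(F3) over $S^+$, since $\gamma_b(\zeta)=\gamma_a(\ell\zeta)$.

> **Claim.** For every local section $\xi$ of $\tilde V_a$, the section $\tilde U(b,a)\xi$ extends from $S^+$ to a section of $\tilde V_b$ whose Taylor expansions vanish off $S^+$. The same holds for the action on $\tilde W$, and for $\tilde R(b,a)$ when $a<b$.

The Claim proves the proposition. The extensions are unique by separatedness. Each axiom holds at points where $u>0$ on the whole interval involved, and at other points both sides have zero Taylor expansion. The compatibilities are checked in the same way; for $E_L$ one uses that $\nabla_D$ and $\nabla_{uD}$ have the same parallel sections where $u>0$.

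**Step 3: bounds for the reparametrization.** Shrink $S$ so that it is relatively compact in a coordinate chart on which all data are defined. For a function $h$ on $S^+$ and a positive weight $\omega$, write $h\preceq\omega$ if every partial derivative of $h$, in even and odd directions, has reduced value $O(\mu^{-N}\omega)$. The exponent $N$ may depend on the derivative.

By (3) and (6), all derivatives of $\psi$ along $[a,b]$ are bounded by powers of $1/\mu$. The reduced fibrewise Jacobian of $\psi$ is $\operatorname{diag}(u^{-2},u^{-1})$, whose inverse is bounded. Implicit differentiation therefore gives
$$\ell\preceq1,\qquad z_j:=\phi_a(j)\preceq1\quad\text{on }\{j\le\lambda\},\tag{7}$$
uniformly in the integer $j\geq0$. Also $\lambda=O(\mu^{-2})$.

**Step 4: exponential decay.** This is a version of the stability of slowly varying linear systems [De]. Regard $(\gamma_z)$ as a family parametrized by $z\in\Sigma$. Near the compact flow-invariant set $\bar S\times I_0$, write
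$$R_{\gamma_z}(1,0)=\sum_{i=1}^rv_i(\phi_z(1))\otimes w_i(z),\qquad G_{ij}(z)=\langle w_i(z),v_j(z)\rangle,$$
with homogeneous sections $v_i$ of $\mathbf V$ and $w_i$ of $\mathbf W$.

At a reduced point $z$ with $u(z)=0$, the flow fixes $z$ and $\gamma_z$ is constant. The matrix $G(z)$ then has the same nonzero eigenvalues as $e^{Q^2}$ at $\gamma(z)$. Its spectral radius is thus less than $1$. By compactness there is one integer $\nu$ with $\|G(z)^\nu\|\leq1/4$ at all such points. By continuity there is $\delta>0$ such that, at reduced points,
$$\|G(\phi_z(\nu-1))\cdots G(\phi_z(1))G(z)\|\leq\tfrac12\qquad\text{if }|u(z)|<\delta.$$

Where $|u|\geq\delta$, one unit of flow advances $t$ by a fixed positive amount. The number of such steps in any orbit is therefore uniformly bounded. Cutting into blocks of length $\nu$, we find that any product of $n$ consecutive reduced matrices $G$ along an orbit has norm at most $Ce^{-\kappa n}$, for a fixed $\kappa>0$.

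Now differentiate $G(z_{n-1})\cdots G(z_1)$ a total of $p$ times. This gives at most $n^p$ terms. Each has at most $p$ differentiated factors, controlled by (7), and at most $p+1$ runs of undifferentiated factors. Since $n\le\lambda=O(\mu^{-2})$, we obtain, uniformly in $n$,
$$G(z_{n-1})\cdots G(z_1)\preceq e^{-\kappa n}\qquad\text{on }\{n\leq\lambda\}.\tag{8}$$

**Step 5: a finite expansion.** Let $v$ be a section of $\mathbf V$. For $n\geq1$, (F1)–(F3) give
$$U_{\gamma_a}(n,0)v(a)=\sum_{i,j}v_i(z_n)\,[G(z_{n-1})\cdots G(z_1)]_{ij}\,\langle w_j(a),v(a)\rangle.\tag{9}$$

To handle the last part of the interval, apply (1) to the path $\gamma_b$, which is defined over all of $S$. Put $v_0=v$. There are finitely many sections $x_p$ of $\mathbf V_b$ and smooth functions $f_{pi}$ with
$$U_{\gamma_b}(0,\zeta)\,v_i(\phi_b(\zeta))=\sum_px_pf_{pi}(\zeta)\qquad(-2\le\zeta\le0,\ 0\le i\le r).$$
Where $n\leq\lambda\le n+2$, translation gives
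$$U_{\gamma_a}(\ell,n)v_i(z_n)=\sum_px_pf_{pi}(\ell^{-1}n).\tag{10}$$
These coefficients are $\preceq1$, uniformly in $n$.

Choose a partition of unity $(\chi_n)_{n\geq0}$ on $\mathbb R$ with uniformly bounded derivatives, with $\chi_0$ supported in $(-\infty,2)$ and $\chi_n$ supported in $(n,n+2)$ for $n\ge1$. Combine (9) and (10), multiply by $\chi_n(\ell_0)$ and sum. By (8), over $S^+$ we get
$$\tilde U(b,a)v(a)=\sum_px_ph_p,\qquad h_p\preceq e^{-\kappa\lambda}.\tag{11}$$

If $a<b$ and $s_0\notin S^+$, then $\lambda>2$ on $S^+$ near $s_0$, by (14) below. The same computation applied to $U_{\gamma_a}(\ell,1)R_{\gamma_a}(1,0)$ then gives
$$\tilde R(b,a)=\sum_{p,j}x_ph_{pj}\otimes w_j(a),\qquad h_{pj}\preceq e^{-\kappa\lambda}.\tag{12}$$

**Step 6: extension.** Since $|\partial_t(u^{-1})|\le Cu^{-2}$, on $S^+$ we have
$$1/\mu\leq 1/u(t)+C\lambda\qquad\text{for every }t\in[a,b].\tag{13}$$
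If $a<b$, choose $t$ with $u(t)^{-2}=\lambda/(b-a)$. Locally on $S$ this gives
$$1/\mu\le C'(1+\lambda).\tag{14}$$

A function $h\preceq e^{-c/\mu}$ with $c>0$ extends smoothly by zero to $S$, with vanishing Taylor expansions off $S^+$. This is because all its derivatives tend to zero as $\mu\to0$.

The module $\tilde V_a$ is locally generated by sections $\xi=e_c(u(a))\otimes v(a)$. By (11) and (13), there is $c'>0$ with $h_pe_c(u(a))\preceq e^{-2c'/\mu}$. Since $u(b)\geq\mu$,
$$h_p':=h_p\,e_c(u(a))/e_{c'}(u(b))\preceq e^{-c'/\mu}.$$
So $\sum_pe_{c'}(u(b))\otimes x_ph_p'$ is the required extension of $\tilde U\xi$. For $\tilde W$, run the same argument backwards from $b$.

For $\tilde R$, (12) and (14) give $h_{pj}\preceq e^{-3c'/\mu}$ for some $c'>0$. Dividing by $e_{c'}(u(a))e_{c'}(u(b))$ gives the extension as a section of $\tilde V_b\otimes\tilde W_a$. This proves the Claim. ∎

Apply the proposition to the theory over a point with state space $\mathbb C^{1|1}$ and supercharge $\epsilon=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We obtain a theory $Z$ over $\mathbb R$ with state module $u^*\mathcal I\otimes\mathbb C^{1|1}$. Over $u>0$ it is the theory of the superconnection $d+\epsilon/u$.

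**Corollary 4.2.** *Concordance classes of twisted theories form a group under $\oplus$.*

*Proof.* By (5) and $Z$, we have $(\mathbb C^{1|1},0)\sim(\mathbb C^{1|1},\epsilon)\sim0$. Tensoring with $E$ gives $E\oplus\Pi E\sim0$. ∎

## 5. The index

From now on $\mathfrak X$ is compact. This section is algebraic Fredholm theory, in the spirit of Quillen's Morita invariance for nonunital rings [Q].

### 5.1 Finite-rank morphisms

Consider triples $(F,F^\vee,\langle\,,\rangle)$ consisting of an $L$-twisted module on $X_0$, an $L^\vee$-twisted module on $X_0$, and an invariant pairing. We denote the triple by $F$. A *morphism* $F\to F'$ is an equivariant module map admitting an equivariant adjoint. It has *finite rank* if it is induced by an invariant section of $F'\otimes F^\vee$. Finite-rank morphisms form an ideal, and $\equiv$ denotes congruence modulo this ideal.

Let $\mathcal H=\mathsf t_!L$ be the sheaf of sections of $L$ whose support is proper over $X_0$. Its fibre at $x$ is $\bigoplus_{\mathsf t(g)=x}L_g$. It is twisted by left multiplication and is paired with $\mathcal H^\vee=\mathsf t_!L^\vee$.

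An invariant section of $\mathcal H\otimes\mathcal H^\vee$ is a kernel $(g,g')\mapsto a(g'^{-1}g)$. By properness and compactness of $\mathfrak X$, its support condition says that $a\in C_c^\infty(X_1,L)$. So the finite-rank endomorphisms of $\mathcal H$ form the twisted convolution algebra $\mathcal A$, acting by right convolution.

By definition, $K^\alpha(\mathfrak X)$ is $K_0$ of the reduced $C^*$-completion of the convolution algebra. For a proper groupoid, $C_c^\infty(X_1,L)$ is a dense subalgebra stable under holomorphic functional calculus ([TXL]; see [TX, §§1, 2.4]). Hence
$$K^\alpha(\mathfrak X)=K_0(\mathcal A).$$
Its elements are the differences $[P]-[P_0]$, where $P$ is an idempotent matrix over the unitization $\mathcal A^+$ and $P_0$ is its scalar part. We regard a matrix over $\mathcal A^+$ as an operator on $\mathcal H^n$ together with a scalar matrix congruent to it.

**Lemma 5.1.**

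(a) *Every finite-rank morphism $F\to F'$ is a composite of finite-rank morphisms $F\to\mathcal H^n\to F'$.*

(b) *Given a twisted theory and finite-rank morphisms $V^\pm\to V^\mp$, there is a concordant theory with the same modules whose supercharge is changed by adding these morphisms.*

*Proof.* For a compactly supported section $y$ of an equivariant sheaf, put
$$\operatorname{Av}(y)(x)=\sum_{\mathsf t(g)=x}g\cdot y(\mathsf sg).$$
The sum is locally finite by properness. Choose $c\in C_c^\infty(X_0)$ with $\operatorname{Av}(c)=1$. For an invariant section $K$, apply (Fin) to $cK$. This gives
$$K=\sum_{i=1}^n\operatorname{Av}(v_i\otimes w_i),\qquad v_i,w_i\text{ compactly supported}.\tag{15}$$

Let $\delta,\delta^\vee$ be the unit sections of $\mathcal H,\mathcal H^\vee$, supported on the identity arrows. Their translates by distinct arrows pair to zero. Therefore
$$\operatorname{Av}(v_i\otimes w_i)=\operatorname{Av}(v_i\otimes\delta^\vee)\circ\operatorname{Av}(\delta\otimes w_i),$$
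which proves (a).

For (b), use (Fin) to lift the $v_i,w_i$ to compactly supported sections on $JX_0$ of the same parity. Average there and apply (5). ∎

### 5.2 Fredholm morphisms

Call $q\colon V^+\to V^-$ *Fredholm* if there is a morphism $p$ with $pq\equiv1$ and $qp\equiv1$. Say that an idempotent $P\in M_n(\mathcal A^+)$ *represents* $q$ if there is an isomorphism
$$V^+\oplus P_0\mathcal H^n\longrightarrow V^-\oplus P\mathcal H^n\quad\text{congruent to }q\oplus PP_0.$$

**Lemma 5.2.** *Every Fredholm $q$ has a representative $P$, and $\operatorname{ind}q=[P]-[P_0]$ is independent of it. If $\operatorname{ind}q=0$, then $q\oplus1_{\mathcal H^r}$ is congruent to an isomorphism for some $r$.*

*Proof. Existence.* Factor $1-qp=\xi\eta$ through $\mathcal H^n$ by Lemma 5.1. Then $(q,\xi)\colon V^+\oplus\mathcal H^n\to V^-$ has right inverse $\binom p\eta$. The idempotent $e=1-\binom p\eta(q,\xi)$ is congruent to $0\oplus1$.

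Factor $e-(0\oplus1)=\xi'\eta'$ through $\mathcal H^l$. Then $e=\sigma\pi$, where
$$\sigma=(\mathrm{incl},\xi')\colon\mathcal H^{n+l}\to V^+\oplus\mathcal H^n,\qquad \pi=\tbinom{\mathrm{pr}}{\eta'}.$$
So $P=\pi e\sigma$ is an idempotent congruent to $P_0=1_n\oplus0$. The map
$$\tbinom{(q,\xi)}{\pi e}\colon V^+\oplus\mathcal H^n\to V^-\oplus P\mathcal H^{n+l}$$
has inverse $\big(\binom p\eta,e\sigma\big)$ and is congruent to $q\oplus PP_0$.

*Independence.* Let $P,P'$ be two representatives. Put $F=\operatorname{im}(P\oplus P_0')$ and $F'=\operatorname{im}(P_0\oplus P')$. Composing one isomorphism with the inverse of the other gives an isomorphism
$$\begin{pmatrix}1+k_1&k_2\\k_3&d\end{pmatrix}\colon V^-\oplus F\to V^-\oplus F',$$
with the $k_i$ of finite rank and $d\equiv P_0\oplus P_0'$. Factor $(k_1,k_2)=\xi(\eta_1,\eta_2)$ through $\mathcal H^l$. The isomorphism above is the Schur complement of the middle entry of
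$$\begin{pmatrix}1&\xi&0\\-\eta_1&1&-\eta_2\\k_3&0&d\end{pmatrix}.$$
Hence the Schur complement of the first entry,
$$\begin{pmatrix}1+\eta_1\xi&-\eta_2\\-k_3\xi&d\end{pmatrix}\colon\mathcal H^l\oplus F\to\mathcal H^l\oplus F',$$
is invertible too. It and its inverse are congruent to $1\oplus P_0\oplus P_0'$, so they are matrices over $\mathcal A^+$. Thus $[P]+[P_0']=[P_0]+[P']$.

*Index zero.* If $[P]=[P_0]$, then $\operatorname{im}(P\oplus1_l)\cong\operatorname{im}(P_0\oplus1_l)$ over $\mathcal A^+$ for some $l$. Composing with the inverse of its scalar part makes this isomorphism congruent to $P_0\oplus1_l$. Now compose it with the representing isomorphism, stabilized by $1_l$. ∎

For a twisted theory $E$, the operators $Q$ and $A_t$ are morphisms, because $E_L$ has trivial evolution on constant paths. By (F3), $A_t$ has finite rank for $t>0$. By (2), $q=Q|_{V^+}$ is Fredholm. Define
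$$\operatorname{ind}E=\operatorname{ind}q.$$

This is additive. It is also a concordance invariant. Indeed, the arguments above apply unchanged over $\mathfrak X\times[0,1]$, where a representative is a continuous path of idempotents joining representatives of the two ends.

For a twisted vector bundle the identity has finite rank. So $V^\pm\cong P^\pm\mathcal H^n$ with $P^\pm\in M_n(\mathcal A)$, and the class of the bundle is $[P^+]-[P^-]$. The idempotent $P^+\oplus(1-P^-)$ represents $q=0$. This proves part 2 of the Theorem.

## 6. The index is bijective

### 6.1 Surjectivity

Let $P\in M_n(\mathcal A^+)$ be an idempotent. Let $C\subset X_0$ be the compact set of sources and targets of arrows in the support of $P-P_0$. Choose $\rho\in C_c^\infty(X_0,[0,1])$ equal to $1$ near $C$.

A function on $X_0$ acts *diagonally* on $\mathcal H$, multiplying $L_g$ by its value at $\mathsf s(g)$. With this convention, $(1-\rho)P=(1-\rho)P_0=P(1-\rho)$. We construct a twisted theory $E_P$.

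Fix $x\in X_0$. By properness, over a small neighbourhood $O$ of $x$, the arrows with source in $\operatorname{supp}\rho$ lie on finitely many disjoint local sections $g_i\colon O\to X_1$ of $\mathsf t$. We call these *sheets*, and put $\rho_i=\rho\circ\mathsf s\circ g_i$. Call a sheet *inner* if $\rho_i(x)=1$, and *outer* otherwise. Shrink $O$ so that $\rho_i>0$ on inner sheets and $\rho_i<1$ on outer sheets.

The finite-rank bundle $F=\bigoplus_{\rm inner}g_i^*L\otimes\mathbb C^n$ is preserved by $P$. Over $O$, let $E_P$ be the direct sum of:

- the theory of the graded bundle $PF\oplus\Pi P_0F$, with connection $P\nabla P\oplus\nabla$ and odd endomorphism $\frac{1-\rho}{\rho}\epsilon$;
- for each outer sheet, the theory $E_{g_i^*L}\otimes P_0\mathbb C^n\otimes\big(\frac{\rho_i}{1-\rho_i}\big)^*Z$.

On an overlap, a sheet that changes type has $0<\rho_i<1$. There $P=P_0$, and both prescriptions give the theory of $\nabla+\frac{1-\rho_i}{\rho_i}\epsilon$. A sheet with $\rho_i=0$ contributes zero. So the local theories glue. Left multiplication by arrows permutes the sheets and respects $\rho$, $P$ and the connections. This makes $E_P$ a twisted theory.

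Let $\mathcal H_\rho\subset\mathcal H$ be the submodule generated by the images of the diagonal operators $e_c(\rho)$, and define $\mathcal H_\rho^\vee$ likewise. On constant paths $E_P$ has
$$V^+=P\mathcal H_\rho^n,\qquad V^-=P_0\mathcal H_\rho^n,\qquad q=(1-\rho)/\rho.$$

Choose $\chi\in C_c^\infty(\{\rho>0\},[0,1])$ equal to $1$ on $\{\rho=1\}$. Diagonal operators with compact support in $\{\rho>0\}$ have finite rank between any two of $\mathcal H$ and $\mathcal H_\rho$. Hence
$$\begin{pmatrix}q+\chi&0\\0&1\end{pmatrix}\begin{pmatrix}\cos\frac{\pi\chi}2&-\sin\frac{\pi\chi}2\\ \sin\frac{\pi\chi}2&\cos\frac{\pi\chi}2\end{pmatrix}$$
is an automorphism of $\mathcal H_\rho^n\oplus\mathcal H^n$ congruent to $q\oplus1$. Since $\chi=1$ near $C$, it conjugates $P\oplus P_0$ to $P_0\oplus P$. So $P$ represents $q$, and
$$\operatorname{ind}E_P=[P]-[P_0].\tag{16}$$

When $P=P_0=1_r$, any $\rho$ is allowed. Call the resulting theory $N_{r,\rho}$. It is null-concordant: perform the same construction over $\mathfrak X\times\mathbb R$, multiplying $\rho$ by a $[0,1]$-valued function of $u$ that goes from $0$ to $1$.

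### 6.2 Injectivity

By Corollary 4.2, it suffices to show that $\operatorname{ind}E=0$ implies $E\sim0$.

*First we make $q$ invertible.* Lemma 5.2 gives an isomorphism
$$(q\oplus1)+K\colon V^+\oplus\mathcal H^r\to V^-\oplus\mathcal H^r$$
with inverse $(p\oplus1)+K'$, where $K,K'$ have finite rank. Write $K$ and $K'$ in the form (15). The components in $\mathcal H$ and $\mathcal H^\vee$ of the sections that occur are supported on a compact set of arrows.

Choose $\rho\leq1/2$ positive on the sources of these arrows. Then $K,K'$ restrict to finite-rank morphisms between the modules $V^\pm\oplus\mathcal H_\rho^r$, and the two mutually inverse maps restrict as well. Also $(1-\rho)/\rho$ is an automorphism of $\mathcal H_\rho$. So the operator $q\oplus\frac{1-\rho}\rho$ of $E\oplus N_{r,\rho}\sim E$ is congruent to an isomorphism. By Lemma 5.1(b), we may assume that $q$ itself is an isomorphism.

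*Next we open a gap.* Write $q'=Q|_{V^-}$ and $H=q'q$. The eigenvalues of a finite-rank endomorphism are bounded uniformly over all fibres. This holds because its nonzero eigenvalues are locally those of a continuous matrix $\langle w_i,v_j\rangle$, and $\mathfrak X$ is compact.

Apply this to $e^H=A_1|_{V^+}$ and to $He^H$. We get $C_0>0$ such that every eigenvalue $\beta$ of every $H_x$ satisfies
$$\operatorname{Re}\beta\leq C_0,\qquad|\beta e^\beta|\le C_0.$$
Put $c=2C_0+1$. The eigenvalues with $\operatorname{Re}\beta\geq-c$ satisfy $|\beta|\le C_0e^c$. So there is $\delta>0$ with $\operatorname{Re}e^{\delta\beta}\geq1/2$ for all of them.

By Lemma 5.1(b), we may replace $q'$ by $q'-cA_\delta q^{-1}$. The square of the new supercharge is $H-ce^{\delta H}$ on $V^+$, and is conjugate to this by $q$ on $V^-$. Its eigenvalues are $\beta-ce^{\delta\beta}$.

- If $\operatorname{Re}\beta\geq-c$, the real part is at most $C_0-c/2<0$.
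- If $\operatorname{Re}\beta<-c$, the real part is negative because $|ce^{\delta\beta}|<c$.

The new theory is gapped, so it is null-concordant by Proposition 4.1. Together with (16), this proves part 1. ∎

## 7. Dimensional reduction

Let $\hat X_0=\{g\in X_1:\mathsf s g=\mathsf tg\}$, and let $(L',\nabla')$ be the restriction of $L$ to it. Delocalized twisted cohomology is the cohomology of the conjugation-invariant forms in $\Omega(\hat X_0;L')$, with differential $\nabla'+dB\wedge$ [S, §2.3].

Over $S=\Pi T\hat X_0$, let $\gamma(t,\theta)=x+\theta\,dx$ be the evaluation superpath. Pull $E$ back to $\hat X_0$. The dimensional reduction of [S, §§5.1, 6.2] is the value on the length-one supercircle closed up by $m$, multiplied by $e^{-B}$:
$$\operatorname{red}E=e^{-B}\omega,\qquad\omega=\operatorname{str}\big(m^{-1}R_\gamma(1,0)\big)\in\Omega^{\rm ev}(\hat X_0;L').$$
For a finite-rank superconnection $\mathbb A$ one has $R_\gamma(1,0)=e^{\mathbb A^2}$ in these conventions ([D2]; [S, §6.2]).

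**Lemma 7.1.** *The form $\operatorname{red}E$ is invariant and closed, and its class is a concordance invariant.*

*Proof.* On the evaluation superpath of $X_1$, the isomorphism $m$ carries $e^{\nabla_L^2}\mathsf s^*R$ to $\mathsf t^*R$. So it preserves $e^{-B}R$. Associativity of $m$ then gives invariance under conjugation.

Let $\eta=(0,\eta)$ be an odd parameter. By (F3) and the invariance of $\gamma$ under time translation,
$$R(\eta\cdot1,\eta)=U(\eta,0)R(1,0)U(\eta,0)^{-1}.$$
Apply $\operatorname{str}(m^{-1}\,\cdot\,)$ in a local trivialization with $\nabla'=d+A$. By (F1), the left side gives the pullback of $\omega$ along $x\mapsto x+\eta\,dx$, which is $\omega+\eta\,d\omega$. On the right, $m$ intertwines $U$ up to the parallel transport of $L'$, so cyclicity of the supertrace gives $(1-\eta A)\omega$. Thus $\nabla'\omega=0$, and $(\nabla'+dB)\operatorname{red}E=0$.

A concordance gives a closed form on $\hat X_0\times\mathbb R$. Integrating it over $[0,1]$ shows that its two ends are cohomologous. ∎

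The Chern–Weil character of $[P]-[P_0]$ is represented by
$$\operatorname{ch}(P)=e^{-B}\operatorname{tr}\Big(m^{-1}\big(Pe^{(P\nabla P)^2}-P_0e^{\nabla^2}\big)\Big),$$
where $\nabla$ is the connection on $\mathcal H^n$ induced by that of $L$. The difference inside the trace is locally a finite matrix. This is the formula of [BCMMS] in orbifold form. For $P_0=0$ it is Stoffel's Chern form of the twisted bundle $P\mathcal H^n$.

**Lemma 7.2.** $\operatorname{red}E_P=\operatorname{ch}(P)$.

*Proof.* Work near a point of $\hat X_0$ lying over $x$. Divide the sheets according to whether $\mathsf sg_i(x)\in C$. Near this point, the division splits $E_P$ and is preserved by $m$.

On sheets of the first kind, $\rho_i=1$ near $x$, so the odd endomorphism vanishes. They contribute exactly $\operatorname{ch}(P)$.

On sheets of the second kind, $P=P_0$. Only sheets fixed by $m$ contribute to the supertrace, and each contributes a multiple of the supertrace on its $\mathbb C^{1|1}$ factor. Where $\rho_i>0$, put $f=(1-\rho_i)/\rho_i$. That supertrace is
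$$\operatorname{str}e^{(d+f\epsilon)^2}=e^{-f^2}\operatorname{str}(1+df\,\epsilon)=0.$$
Where $\rho_i=0$, its Taylor expansion vanishes. ∎

If $P$ and $P'$ define the same class, then $E_P\sim E_{P'}$ by (16) and part 1. The two lemmas then confirm that $[\operatorname{ch}(P)]$ depends only on that class.

Finally, let $E$ be any twisted theory, and write $\operatorname{ind}E=[P]-[P_0]$. By part 1, $E\sim E_P$. Hence
$$[\operatorname{red}E]=[\operatorname{red}E_P]=\operatorname{ch}(\operatorname{ind}E).$$
This proves part 3 and completes the proof of the Theorem. ∎
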